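\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Hl}{H^{\ell^1}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\lipvol}[1]{\|#1\|_{\mathrm{Lip}}}

\title[Lipschitz simplicial volume of tame manifolds]
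{The Lipschitz Simplicial Volume Spectrum of Tame Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For each $n\ge5$ we construct a smooth bounded domain in $\RR^n$ on which
every $r\in[0,\infty]$ is the Lipschitz simplicial volume of a complete
metric of finite volume. Hence the countability theorem of Heuer--L\"oh for
tame manifolds has no Lipschitz analogue, which answers the tame part of
their question. The metrics contain a sequence of long collars. Each collar
carries a Lipschitz cycle of small norm, and forces every Lipschitz
fundamental cycle to close up cheaply in a prescribed closed manifold. We
also prove that a lower Ricci bound restores countability in every
dimension, for all manifolds with finitely presented fundamental group.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

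Let $N$ be a connected oriented smooth $n$-manifold without boundary, and let
$g$ be a Riemannian metric on it. For a real singular chain
$z=\sum a_\sigma\sigma$, possibly infinite, put
\[
 \|z\|_1=\sum|a_\sigma|,\qquad
 \Lip_g(z)=\sup_{a_\sigma\ne0}\Lip_g(\sigma).
\]
The \emph{simplicial volume} $\|N\|$ is the infimum of $\|z\|_1$ over all
locally finite fundamental cycles. The \emph{Lipschitz simplicial volume}
$\lipvol{N,g}$ is the infimum over those with $\Lip_g(z)<\infty$
\cite{Gromov,LoehSauer}. We call $N$ \emph{tame} if it is the interior of a
compact manifold. Our main result is that one tame manifold accounts for all
possible values.

\begin{theorem}\label{thm:main}
For every $n\ge5$ there is a compact connected smooth domain
$W\subset\RR^n$ whose interior $N$ has the following property. For each
$r\in[0,\infty]$ there is a complete Riemannian metric $g$ of finite volume
on $N$ with
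\[
 \lipvol{N,g}=r.
\]
\end{theorem}

For all but countably many $r$, the curvature of such a metric is
necessarily unbounded.

\begin{theorem}\label{thm:ricci}
Let $n\ge2$. As $(N,g)$ ranges over the complete $n$-manifolds with Ricci
curvature bounded below and finitely presented fundamental group,
$\lipvol{N,g}$ takes only countably many values.
\end{theorem}

Heuer and L\"oh proved that the simplicial volumes of open $n$-manifolds fill
$[0,\infty]$ for $n\ge4$, while those of tame manifolds form a countable set.
They asked for the Lipschitz analogues of these two statements
\cite[Question~1.4]{HLopen}. Lai and Wan established the first analogue, using
infinite connected sums \cite[Theorem~1.5]{LaiWan}. Theorem~\ref{thm:main}
disproves the second, and Theorem~\ref{thm:ricci} proves it under a lower Ricci
bound.

Some dependence on the metric was known for tame manifolds. L\"oh and Sauer
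showed that $\|N\|=0<\lipvol{N,g}<\infty$ for locally symmetric spaces of
$\QQ$-rank at least three \cite{LoehSauer}. Lai and Wan showed that $\|N\|$,
when finite, is itself the Lipschitz simplicial volume of some complete metric
\cite[Proposition~2.3]{LaiWan}. Together these results give two finite values
on one manifold.

Theorem~\ref{thm:main} is false in dimensions two and three
(Corollary~\ref{cor:low}). We do not decide whether it holds in dimension four.

\subsection{Summable cycles}
A chain $z$ is \emph{summable} if $\|z\|_1<\infty$. The summable chains of a
space $X$ form a complex, whose unreduced homology is denoted by
$\Hl_\bullet(X)$. It carries the quotient seminorm and is paired with the
bounded cohomology $\Hb^\bullet(X)$. We use the following known results.

\begin{proposition}[Duality and the mapping theorem]\label{prop:known}
Let $X$ and $X'$ be connected spaces with the homotopy type of countable CW
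complexes.
\begin{enumerate}
\item For $a\in\Hl_q(X)$ one has
$\|a\|=\sup\{\langle\beta,a\rangle:\beta\in\Hb^q(X),\ \|\beta\|\le1\}$.
\item The natural map $H_q(X;\RR)\to\Hl_q(X)$ preserves seminorms.
\item A map $X\to X'$ that is an isomorphism on $\pi_1$ induces isometric
isomorphisms $\Hl_q(X)\to\Hl_q(X')$. In particular, $\Hl_q(X)=0$ for $q>0$
if $X$ is simply connected.
\end{enumerate}
\end{proposition}
\begin{proof}
See L\"oh \cite{Loeh}, building on Gromov \cite{Gromov} and
Matsumoto--Morita \cite{MatsumotoMorita}.
\end{proof}

Suppose that $X$ is a finite polyhedron or a smooth manifold, possibly with
boundary. There is an assignment $\sigma\mapsto\Lambda\sigma$ from singular
simplices to Lipschitz simplices that commutes with faces and fixes every
Lipschitz simplex. It is built by induction on dimension, together with
compatible homotopies, exactly as in the smoothing of singular simplices. The
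required relative approximation holds because $X$ is a locally Lipschitz
neighborhood retract. Thus $\Lambda$ is a chain map of norm at most one, on
finite and on summable chains. It gives no control of Lipschitz constants.

Let $\cZ(N,g)$ be the set of summable locally finite fundamental cycles $z$
with $\Lip_g(z)<\infty$. Each of them has a class $[z]\in\Hl_n(N)$.

\begin{lemma}[Finite corrections]\label{lem:correction}
For every summable cycle $x$ and every $\varepsilon>0$ there is a finite chain
$b$ with $\|x+\partial b\|_1\le\|[x]\|+\varepsilon$. Consequently
\begin{equation}\label{eq:classes}
 \lipvol{N,g}=\inf\{\|[z]\|:z\in\cZ(N,g)\}.
\end{equation}
\end{lemma}
\begin{proof}
Finite chains are dense among summable chains and $\partial$ is bounded. This
gives the first assertion. For $z\in\cZ(N,g)$ and finite $b$, the cycle
$\Lambda(z+\partial b)=z+\partial\Lambda b$ differs from $z$ in finitely many
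Lipschitz simplices. So it lies in $\cZ(N,g)$, and its norm is at most
$\|z+\partial b\|_1$.
\end{proof}

\subsection{Outline of the proof}
By \eqref{eq:classes}, a metric matters only through the classes in
$\Hl_n(N)$ that its Lipschitz cycles represent. We have to build metrics that
admit a chosen class and exclude all classes of smaller seminorm.

Let $W$ be a thickened two-complex with fundamental group $\Gamma$. Suppose
that a closed spin manifold $M$ contains $W$ and has the same fundamental
group. We remove from $M$ a thin neighborhood of a subcomplex of codimension
three. What remains embeds in $N\cong\Int W$, so its boundary $Z$ becomes a
cross-section of the end of $N$. This hypersurface has a fundamental cycle of
arbitrarily small norm whose simplices are small in $M$. Conversely, every
$(n-1)$-cycle in $Z$ with small simplices can be filled in $M$ at linear cost.
A long collar on $Z$ therefore lets one cycle pass almost for free, and allows
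every competitor to be cut and closed up in $M$.

Placing such collars for $M_1,M_2,\ldots$ one after another gives
\[
 \lipvol{N,g}=\lim_k\|M_k\|,
\]
provided that the classes of the $M_k$ in $H_n(\Gamma;\RR)$ form a Cauchy
sequence. It remains to find a group for which these limits are arbitrary.

Section~\ref{sec:small} constructs the hypersurfaces, and
Section~\ref{sec:closures} embeds them in $N$. The metrics are assembled in
Section~\ref{sec:metrics}, and the group is given in Section~\ref{sec:group}.
Section~\ref{sec:ricci}, which does not use these constructions, treats lower
Ricci bounds. Both theorems are deduced in Section~\ref{sec:completion}.

\subsection{Chain conventions}
Coefficients are real unless stated otherwise. Barycentric subdivision $\sd$
has norm at most $(q+1)!$ in degree $q$. It is chain homotopic to the identity
by bounded operators, so it acts trivially on $\Hl_\bullet$. In a fixed degree,
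$\sd^m$ multiplies Lipschitz constants by at most a factor that tends to zero
as $m\to\infty$. The prism operator of a homotopy has norm at most $q+1$ in
degree $q$. The Lipschitz constant of a Lipschitz simplex in a Riemannian
manifold is the essential supremum of the norm of its differential. A
subcomplex is \emph{full} if it contains every simplex spanned by its vertices.

\section{Small cycles around a subcomplex}\label{sec:small}

A subcomplex of codimension at least three is surrounded by hypersurfaces whose
fundamental cycles have both small norm and small simplices.

Fix a closed connected oriented Riemannian $n$-manifold $(M,g_M)$ with a smooth
triangulation $K$. Let $A$ be a nonempty full subcomplex with
$\dim A\le n-3$, and let $B$ be the full subcomplex on the remaining vertices.

\begin{theorem}[Controlled hypersurfaces]\label{thm:hypersurface}
There is a constant $\kappa_n$, depending only on $n$, with the following
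property. For all $D,\varepsilon>0$ there is a splitting $M=U\cup_ZU'$ along a
closed smooth hypersurface such that $B\subset\Int U$, $A\subset\Int U'$, and
$Z\to M\setminus(A\cup B)$ is a homotopy equivalence. Moreover, $Z=\partial U$
carries a Riemannian metric $h$, a finite fundamental cycle $y$, and a summable
chain $w$ with $\partial w=y$, satisfying the following conditions.
\begin{enumerate}
\item $\Lip_h(y)\le1$ and $\|y\|_1,\|w\|_1\le\varepsilon$.
\item Every finite $(n-1)$-cycle $x$ in $Z$ whose simplices have $h$-diameter
at most $D$ bounds a finite chain in $M\setminus B$ of norm at most
$\kappa_n\|x\|_1$.
\item If $c$ is a finite relative fundamental cycle of $U$ with
$\partial c=y$, then $[c-w]=[M]$ in $\Hl_n(M)$.
\end{enumerate}
\end{theorem}

We first construct the chains on a polyhedral hypersurface. We then move them
close to $A$ and smooth the hypersurface, with bounds that do not depend on its
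distance from $A$.

\subsection{Join coordinates and simply connected fibres}
Let $t:M\to[0,1]$ be the sum of the barycentric coordinates at the vertices of
$B$. For a simplex $\tau$ of $A$, let $L_\tau$ be the intersection of $B$ with
the link of $\tau$ in $K$. Put
\[
 \Sigma=\bigcup_{\tau\subset A}\tau\times L_\tau\subset A\times B,
 \qquad j_s(a,b)=(1-s)a+sb.
\]
The maps $j_s$ identify $\Sigma\times(0,1)$ with $M\setminus(A\cup B)$, and
$j_s(\Sigma)=t^{-1}(s)$. In particular $\Sigma$ is a closed PL manifold of
dimension $n-1$. We orient it as the boundary of $\{t\ge1/2\}$.

\begin{lemma}\label{lem:fibres}
Each $L_\tau$ is nonempty, connected, and simply connected.
\end{lemma}
\begin{proof}
The link of $\tau$ in $K$ is a PL sphere of dimension
$m=n-1-\dim\tau\ge2$. Since $A$ is full, the vertices of this sphere that lie
in $A$ span the link of $\tau$ in $A$, which has dimension at most $m-3$. The
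complement of the latter link deformation retracts onto $L_\tau$. The
conclusion follows by general position.
\end{proof}

Call a singular simplex in $\Sigma$ \emph{adapted} if it is Lipschitz and its
first component is an affine map into a simplex of $A$. No bound is imposed on
the Lipschitz constant of the second component.

\begin{lemma}[Fibrewise filling]\label{lem:adapted}
For every $\varepsilon>0$ there are a finite fundamental cycle $y_0$ of
$\Sigma$ and a summable chain $w_0$, both made of adapted simplices, with
$\partial w_0=y_0$ and $\|y_0\|_1,\|w_0\|_1\le\varepsilon$.
\end{lemma}
\begin{proof}
Order the vertices of $K$. Let $S_\bullet(L_\tau)$ be the complex of summable
chains in $L_\tau$ each of whose simplices is Lipschitz. By means of $\Lambda$
it is a retract of the complex of all summable chains. Hence its homology is
$\RR$ in degree zero and vanishes otherwise, by Lemma~\ref{lem:fibres} and
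Proposition~\ref{prop:known}.

If $\tau'$ is a face of $\tau$, then $L_\tau\subset L_{\tau'}$. We can
therefore form the double complex
\[
 \cD_{i,j}=\bigoplus_{\tau\subset A,\ \dim\tau=i}S_j(L_\tau),\qquad
 \partial(\tau\otimes c)=\partial\tau\otimes c+(-1)^i\tau\otimes\partial c.
\]
It has finitely many columns. Taking their homology first shows that its total
homology is $H_\bullet(A;\RR)$, which is zero in degree $n-1$.

The cells of $\Sigma$ are the products $\tau\times\upsilon$, with $\upsilon$ a
simplex of $L_\tau$. So the cellular chain complex of $\Sigma$ is a subcomplex
of $\cD$, and its fundamental cycle bounds in $\cD$. The shuffle product
$\tau\otimes c\mapsto\tau\times c$ is a chain map from $\cD$ to the summable
chains of $\Sigma$. It produces only adapted simplices. This gives a finite
fundamental cycle $y_1$ and a summable chain $w_1$ with $\partial w_1=y_1$,
both adapted.

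Write $w_1=w_2+w_0$ with $w_2$ finite and
$\|w_0\|_1\le\varepsilon/(n+1)$. Then
$y_0=y_1-\partial w_2=\partial w_0$ has the required properties.
\end{proof}

\subsection{Filling cycles with small simplices}

\begin{lemma}\label{lem:filling}
There is $\delta>0$, depending on $M$, $g_M$, $K$ and $A$, such that the
following holds for $q\in\{n-1,n\}$. Every summable $q$-cycle $x$ in
$\{t\le1/2\}$ whose simplices have diameter at most $\delta$ bounds a chain in
$\{t\le1/2\}$ of norm at most $\kappa_n\|x\|_1$. This chain is finite if $x$
is finite.
\end{lemma}
\begin{proof}
For each point $p$ with $t(p)\le1/2$, choose a vertex $v(p)$ of $A$ whose
barycentric coordinate at $p$ is at least $1/(2n+2)$. By uniform continuity
there is $\delta>0$ such that the closed $\delta$-ball about $p$ always lies in
the open star of $v(p)$.

Let $\sigma$ be a simplex of $x$ with vertices $p_0,\ldots,p_q$. Every point of
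$\sigma$ lies in an open simplex of $K$ having all the $v(p_i)$ among its
vertices. Since $A$ is full, the $v(p_i)$ span a simplex of $A$. Let
$\bar\sigma$ be the affine simplex with these vertices. The straight-line
homotopy from $\sigma$ to $\bar\sigma$ is defined, does not increase $t$, and
is compatible with faces. Thus $x-\bar x$ bounds a chain of norm at most
$(q+1)\|x\|_1$.

Now $\bar x$ is a cycle in the ordered simplicial chain complex of $A$, which
is finite-dimensional in each degree. Since $q>\dim A$, each of its simplices
has a repeated vertex, so its alternation is zero. Alternation is naturally
chain homotopic to the identity. By naturality, the norm of the homotopy in
degree $q$ is bounded in terms of $q$ alone. Applying it to $\bar x$ completes
the filling.
\end{proof}

\subsection{Smoothing a level set}

\begin{lemma}[Uniform smoothing]\label{lem:smoothing}
There is a constant $C$ such that, for every $s\in(0,1/4)$, there is a
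splitting $M=U\cup_ZU'$ along a smooth hypersurface with
\[
 \{t\le s/2\}\subset\Int U',\qquad U'\subset\{t<2s\},
\]
and a smooth map $\Psi$ from a neighborhood of $t^{-1}(s)$ to $Z$ with
$|d\Psi|\le C$. The restriction of $\Psi$ to $t^{-1}(s)$ is an
orientation-preserving homeomorphism onto $\partial U$. It moves points by at
most $Cs$ and is homotopic to the inclusion within $M\setminus(A\cup B)$.
\end{lemma}
\begin{proof}
The function $t$ is smooth on each closed simplex $\sigma$ of $K$. Choose $C_0$
that bounds all $|d(t|_\sigma)|$ and the speeds of all curves
$s\mapsto j_s(a,b)$. At a point $p\notin A\cup B$, the velocity of this curve is
tangent to the smallest simplex containing $p$. Hence $d(t|_\sigma)$ takes the
value one on it for every $\sigma\ni p$. Extend these vectors locally and use a
partition of unity. This gives a smooth vector field $\xi$ on $M$ with
\[
 |\xi|\le2C_0,\qquad
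 d(t|_\sigma)(\xi)\ge\tfrac12\quad\text{on }\sigma\cap\{s/4\le t\le3s\}
\]
for every $n$-simplex $\sigma$. Let $\varphi$ be its flow.

Choose $0<\eta<s/2$ so small that $|d\varphi_\theta|\le2$ for
$|\theta|\le5\eta$. Convolution in charts and a partition of unity give a smooth
function $\tilde t$ on $M$ with
\[
 |\tilde t-t|\le\eta,\qquad |d\tilde t|\le2C_0,\qquad
 d\tilde t(\xi)\ge\tfrac14\quad\text{on }\{s/2\le t\le2s\}.
\]
Put $U=\{\tilde t\ge s\}$, $U'=\{\tilde t\le s\}$ and $Z=\tilde t^{-1}(s)$.

Both $t$ and $\tilde t$ increase strictly along the flow in the band
$\{s/2\le t\le2s\}$. Each flow segment across the band therefore meets
$t^{-1}(s)$ and $Z$ exactly once. Define $\Psi(p)=\varphi_{\theta(p)}(p)$ by
the equation $\tilde t(\Psi(p))=s$. On $t^{-1}(s)$ one has
$|\theta|\le4\eta$. By the implicit function theorem, $\theta$ is smooth near
this set and $|d\theta|\le16C_0$. Thus $|d\Psi|\le2+32C_0^2$, and points of
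$t^{-1}(s)$ move by at most $4C_0s$. The flow also supplies the homotopy and
matches the orientations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}]
Write an adapted simplex of dimension at most $n$ as
$\sigma=(\sigma_1,\sigma_2)$, so that $j_s\sigma=(1-s)\sigma_1+s\sigma_2$.
Since $\sigma_1$ is affine, there is $L$, independent of $\sigma$, such that
$\Lip(j_s\sigma)\le L$ for all sufficiently small $s$. How small $s$ must be
depends on $\sigma$. In addition, $\Psi j_s\sigma$ is within distance $C's$ of
$\sigma_1$, where $C'$ is independent of both $s$ and $\sigma$.

We make three choices, in this order. First choose $m$ such that $\sd^m$ turns
$(n-1)$-simplices with Lipschitz constant $CLD/\delta$ into $1$-Lipschitz
ones. Next choose $y_0,w_0$ as in Lemma~\ref{lem:adapted}, of norm at most
$\varepsilon/((n+1)!)^m$. Finally choose $s\in(0,1/4)$ such that
$C's<\delta/4$ and $\Lip(j_s\sigma)\le L$ for the finitely many simplices of
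$y_0$. Take the splitting of Lemma~\ref{lem:smoothing}, and set
\[
 h=(D/\delta)^2g_M|_Z,\qquad
 y=\sd^m(\Psi j_s)_*y_0,\qquad w=\sd^m(\Psi j_s)_*w_0.
\]
The topological assertions and (1) follow from these choices. Assertion (2) is
Lemma~\ref{lem:filling} in degree $n-1$.

For (3), let $c'$ be a finite relative fundamental cycle of $U'$ with
$\partial c'=-y$. Then $c+c'$ represents $[M]$, and
$c-w=(c+c')-(c'+w)$. Every simplex of $w$ is within $\delta/4$ of an affine
simplex in $A$, and $c'$ is finite. So a fixed number of further subdivisions
makes all simplices of the summable cycle $c'+w$ of diameter at most $\delta$.
This cycle lies in $U'\subset\{t\le1/2\}$. By Lemma~\ref{lem:filling} in degree
$n$, its class in $\Hl_n(M)$ is zero.
\end{proof}

\section{Closed manifolds containing a handlebody}\label{sec:closures}

We now show that hypersurfaces coming from many different closed manifolds fit
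into a single tame end.

In this section and the next, $n\ge5$ and $W$ is a compact connected spin
$n$-manifold built from handles of index at most two. Put
\[
 \Gamma=\pi_1W,\quad Y=\partial W,\quad
 W_a=W\cup(Y\times[0,a]),\quad N=\bigcup_{a\ge0}W_a\cong\Int W.
\]
Read upside down, the handles of $W$ have index at least $n-2\ge3$. Hence $Y$
is connected and $\pi_1Y\cong\Gamma$.

\subsection{Closures and their homology classes}
A \emph{closure} of $W$ is a closed connected spin $n$-manifold $M\supset W$,
compatibly oriented, for which $\pi_1W\to\pi_1M$ is an isomorphism. Its
classifying map sends $[M]$ to a class $\alpha(M)\in H_n(\Gamma;\RR)$. Let
$\cL\subset H_n(\Gamma;\RR)$ be the image of the spin bordism group
$\Omega_n^{\mathrm{Spin}}(B\Gamma)$.

\begin{proposition}\label{prop:closures}
Every element of the subgroup $\cL$ is the class of a closure. Every rational
class has a positive integer multiple in $\cL$.
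\end{proposition}
\begin{proof}
Represent the given element by $M_0\to B\Gamma$, with $M_0$ connected. The
double $DW=\partial(W\times[0,1])$ is spin null-bordant over $B\Gamma$. Form
$DW\#M_0$, taking the connected sum in the second copy of $W$. Since $\Gamma$
is finitely presented, the kernel of $\Gamma*\pi_1M_0\to\Gamma$ is normally
generated by finitely many elements. They are represented by disjoint circles
that avoid the first copy of $W$. Spin surgery on these circles gives a closure
in the same bordism class. The second assertion holds because already
$\pi_n^s(B\Gamma)\otimes\QQ\to H_n(\Gamma;\QQ)$ is onto.
\end{proof}

\subsection{Embedding the complement of a skeleton}
The next lemma is a variant of handle trading; compare \cite{Wall}.

\begin{lemma}\label{lem:cobordism}
Let $V$ be a connected spin manifold obtained from $Y\times[0,1]$ by attaching
finitely many handles of index at most two at the top. If
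$\pi_1Y\to\pi_1V$ is an isomorphism, then $V$ embeds in $Y\times[0,1]$ by a map
that is the identity on $Y\times\{0\}$.
\end{lemma}
\begin{proof}
Cancel the zero-handles. The upper boundary $Y'$ of $V$ is connected and
$\pi_1Y'\cong\pi_1V$, because the dual handles have index at least three.

Work in the level just above the one-handles. For each one-handle choose a
circle that crosses its belt sphere once and misses the other belt spheres.
Since $\pi_1Y\to\pi_1V$ is onto, the circle can be taken null-homotopic in $V$.
By general position these circles are disjoint from each other and from the
attaching regions of the two-handles. So they persist in $Y'$, where they are
null-homotopic. Attach two-handles along them, framed so that the spin
structure extends. The resulting spin manifold $V^+\supset V$ has the same
fundamental group as $V$.

The new handles cancel the one-handles. Thus $V^+$ is obtained from
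$Y\times[0,1]$ by two-handles alone. Their attaching circles are
null-homotopic in $Y$, as $\pi_1Y\to\pi_1V^+$ is injective. Since
$\dim Y\ge4$, they are isotopic to the boundaries of disjoint discs. There are
two possible framings for each circle. Since $V^+$ is spin, the framing is the
one given by the disc. Each two-handle can therefore be cancelled by attaching
a three-handle, and the result is $Y\times[0,1]$.
\end{proof}

\begin{proposition}\label{prop:embedding}
Every closure $M$ has a triangulation $K$ with subcomplexes $A,B$ as in
Section~\ref{sec:small}, such that $W\subset B$ and the following hold.
\begin{enumerate}
\item $M\setminus(A\cup B)$ is connected, and its inclusion in $M$ is an
isomorphism on $\pi_1$.
\item Every compact $n$-dimensional submanifold $U\subset M\setminus A$ with
$W\subset\Int U$ embeds smoothly in $\Int W_1$, by a map that is the identity
on $W$.
\end{enumerate}
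\end{proposition}
\begin{proof}
Choose a collar, so that $W_1\subset M$, and put $M'=M\setminus\Int W_1$. The
manifold $M$ arises from $M'$ by attaching handles of index at least three. So
$M'$ is connected and $\pi_1M'\cong\pi_1M$. Let $K_0$ be a smooth triangulation
of $M$ in which $W$ and $M'$ are subcomplexes. Let $A$ be the $(n-3)$-skeleton
of $M'$, and let $K$ be the barycentric subdivision of $K_0$. Then $A$ is full
in $K$ and $W\subset B$.

Let $B_0$ be the full subcomplex of $K$ on the vertices outside $M'$. A simplex
of $B$ that is not in $B_0$ corresponds to a chain
$\sigma_0\subsetneq\cdots\subsetneq\sigma_q$ in $K_0$ with $\sigma_0\subset M'$
and $\dim\sigma_0\ge n-2$. Hence $q\le2$. Thus $M\setminus(A\cup B)$ is the
complement of a closed polyhedron of codimension at least three in the open
manifold $M\setminus B_0$. The latter deformation retracts onto $M'$, and (1)
follows by general position.

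For (2), use the handle decomposition associated with $K_0$, which has one
$i$-handle for each $i$-simplex. The handles belonging to a subcomplex form a
smooth regular neighborhood of it \cite{Hirsch}. Denote those of $A$ and $M'$ by
$H_A\subset H_{M'}$. Take the handles so thin that $H_A$ misses $U$ and
$H_{M'}$ misses $W$. By uniqueness of regular neighborhoods,
$M\setminus\Int H_{M'}$ is $W$ with a collar attached. The simplices of $M'$
not contained in $A$ have dimension at least $n-2$, so their dual handles have
index at most two. Therefore
\[
 U\subset M\setminus\Int H_A=W\cup_YV,
\]
where $V$ is spin and is built on $Y$ from handles of index at most two.
Attaching the duals of the handles of $H_A$, which have index at least three,
turns $V$ into $M\setminus\Int W\cong M'$. So $V$ is connected and
$\pi_1Y\cong\pi_1V$. Apply Lemma~\ref{lem:cobordism} and shrink the interval.
\end{proof}

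\section{Metrics with prescribed Lipschitz simplicial volume}\label{sec:metrics}

The two preceding sections combine to give a general realization theorem.

\begin{theorem}[Realization of limits]\label{thm:realization}
Let $(\alpha_k)_{k\ge1}$ be a sequence in $\cL$. Suppose that it is Cauchy for
the $\ell^1$-seminorm, or that $\|\alpha_k\|\to\infty$. Then $N$ has a complete
Riemannian metric $g$ of finite volume with
\[
 \lipvol{N,g}=\lim_k\|\alpha_k\|.
\]
\end{theorem}

We construct a locally finite cycle first and fit the metric to it afterwards.

\subsection{Nested collars}
Choose closures $M_k$ with $\alpha(M_k)=\alpha_k$, triangulated as in
Proposition~\ref{prop:embedding}. Apply Theorem~\ref{thm:hypersurface} to $M_k$,
with any Riemannian metric and with
\[
 D=k,\qquad\varepsilon=\frac{2^{-k}}{2k+4}.
\]
Denote the resulting data by $U_k,Z_k,h_k,y_k,w_k$. Embed $U_k$ in $\Int W_1$.
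Then apply a diffeomorphism of $N$, isotopic to the identity, that carries
$(W_1,W)$ to $(W_{k+1},W_k)$. From now on $U_k$ is a submanifold of both $M_k$
and $N$, and
\[
 W_k\subset\Int U_k\subset U_k\subset\Int W_{k+1}.
\]
In $M_k$, the subset $W_k$ is the original copy of $W$, so it lies in $B$.

Suppose that a connected separating hypersurface induces an isomorphism on
$\pi_1$ with the ambient manifold. By van Kampen's theorem, so does each of the
two sides. This applies to $Z_k\subset M_k$ by
Proposition~\ref{prop:embedding}(1). It follows that $W_k\to U_k$,
$Z_k\to U_k$, and $U_k\to N$ are isomorphisms on $\pi_1$. Fix a classifying map
$\pi:N\to B\Gamma$. Its restriction to $U_k$ then extends to a classifying map
of $M_k$, which takes $[M_k]$ to $\alpha_k$.

Choose collars
\[
 S_k=Z_k\times[-k-2,k+2]\subset U_k\setminus W_k,
 \qquad Z_k\times\{k+2\}=\partial U_k,
\]
and write $u$ for the second coordinate. Let $R_0$ be the closure of
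$U_1\setminus S_1$. For $k\ge1$, let $R_k$ be the compact region between $S_k$
and $S_{k+1}$. Applying the same observation to $Z_k\subset U_{k+1}$ shows that
every $R_k$ is connected and that $\pi:R_k\to B\Gamma$ is an isomorphism on
$\pi_1$.

\subsection{A locally finite cycle}
Let $y_k^\pm$ and $w_k^\pm$ be the copies of $y_k$ and $w_k$ at
$u=\pm(k+2)$. Put $y_0^+=w_0^+=0$ and $\alpha_0=0$. Let $P_k$ be the sum of the
prism operators of the $2k+4$ unit intervals of $S_k$, and set $e_k=P_ky_k$.
This is a relative fundamental cycle of $S_k$, and
\begin{equation}\label{eq:collar-chain}
 \partial e_k=y_k^+-y_k^-,\qquad\|e_k\|_1\le n2^{-k},\qquad
 \Lip_{h_k+du^2}(e_k)\le L_n,
\end{equation}
where $L_n$ depends only on $n$.

Let $c_k$ be any finite relative fundamental cycle of $R_k$ with
$\partial c_k=y_{k+1}^--y_k^+$. Then
\[
 z_m=\sum_{k=0}^{m-1}c_k+\sum_{k=1}^me_k
\]
is a relative fundamental cycle of $U_m$ with boundary $y_m^+$. By
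Theorem~\ref{thm:hypersurface}(3),
\begin{equation}\label{eq:partial-class}
 \pi_*[z_m-w_m^+]=\alpha_m\quad\text{in }\Hl_n(B\Gamma).
\end{equation}
Closing a relative cycle with a summable filling of its boundary is the device
of L\"oh's finiteness criterion \cite{Loeh}. Here it measures the cost of
passing from one collar to the next.

\begin{lemma}[Connecting chains]\label{lem:connecting}
The $c_k$ can be chosen to consist of Lipschitz simplices and to satisfy
\[
 \|c_k\|_1\le\|\alpha_{k+1}-\alpha_k\|+2^{-k}.
\]
\end{lemma}
\begin{proof}
Start with any choice. The chain $\zeta_k=c_k+w_k^+-w_{k+1}^-$ is a summable
cycle in $R_k$, and
\[
 z_m-w_m^+=\sum_{k=0}^{m-1}\zeta_k+\sum_{k=1}^m(e_k-w_k^++w_k^-).
\]
Each term of the last sum equals $-\partial P_kw_k$. Hence
\eqref{eq:partial-class} gives $\pi_*[\zeta_k]=\alpha_{k+1}-\alpha_k$. By
Proposition~\ref{prop:known}, the class of $\zeta_k$ in $\Hl_n(R_k)$ has
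seminorm $\|\alpha_{k+1}-\alpha_k\|$.

Lemma~\ref{lem:correction} gives a finite chain $b_k$ in $R_k$ with
\[
 \|\zeta_k+\partial b_k\|_1\le\|\alpha_{k+1}-\alpha_k\|+2^{-k-1}.
\]
Also $\|w_k^+\|_1+\|w_{k+1}^-\|_1\le2^{-k-1}$. Replace $c_k$ by
$\Lambda(c_k+\partial b_k)$, with $\Lambda$ taken in $R_k$. The boundary is
unchanged, since it already consists of Lipschitz simplices.
\end{proof}

Fix such a choice. Then $z=\sum_{k\ge0}c_k+\sum_{k\ge1}e_k$ is a locally finite
fundamental cycle of $N$.

\subsection{The metric and the lower bound}
Each simplex of $z$ is Lipschitz, and each compact set meets finitely many of
them. Multiply any metric on $N$ by a sufficiently small positive smooth
function. This gives a metric $g_0$ of finite volume with $\Lip_{g_0}(z)\le1$;
Lai and Wan adapt a metric to given cycles by a similar shrinking
\cite[Lemma~2.4]{LaiWan}. Choose smooth functions $\chi_k:N\to[0,1]$, supported
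in $\Int S_k$ and equal to one for $|u|\le k+1$. Define
\begin{equation}\label{eq:metric}
 g=g_0+\sum_{k\ge1}\chi_k\,(h_k+du^2).
\end{equation}

\begin{lemma}\label{lem:metric}
The metric $g$ is complete and has finite volume, and $\Lip_g(z)<\infty$.
\end{lemma}
\begin{proof}
A path that leaves every compact set crosses all but finitely many $S_k$, and
each crossing has length at least $2k+2$. So $g$ is complete. On $R_k$ one has
$g=g_0$. Together with \eqref{eq:collar-chain}, this gives
$\Lip_g(z)\le1+L_n$. Integrating the volume form over $e_k$ gives
\[
 \vol_g(S_k)\le(1+L_n)^n\vol(\Delta^n)\,n2^{-k}.
\]
These numbers are summable, and $g=g_0$ outside the collars.
\end{proof}

\begin{proposition}[Cutting and closing]\label{prop:lower}
Every $x\in\cZ(N,g)$ satisfies $\|x\|_1\ge\limsup_k\|\alpha_k\|$.
\end{proposition}
\begin{proof}
Take $k\ge\Lip_g(x)\operatorname{diam}(\Delta^n)$. Any two points of a simplex
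of $x$, or of one of its faces, are then joined within that simplex or face by
a path of length at most $k$. Put
\[
 U_k^-=U_k\setminus(Z_k\times(0,k+2]),
\]
and let $x_k$ be the sum of the terms of $x$ that meet $U_k^-$. This chain is
finite. Since $g\ge du^2$ for $|u|\le k+1$, it is supported in
$U_k^-\cup(Z_k\times[0,k])$.

The chain $\partial x_k=-\partial(x-x_k)$ misses $U_k^-$. Hence it is supported
in $Z_k\times(0,k]$, and
\[
 \|\partial x_k\|_1\le(n+1)\|x-x_k\|_1.
\]
On $Z_k\times(0,k]$ one has $g\ge h_k+du^2$. So the projection of each simplex
of $\partial x_k$ to $Z_k$ has $h_k$-diameter at most $k$.

Let $q:U_k\to U_k$ be the identity outside $S_k$, stretch
$Z_k\times[-k-2,0]$ over $S_k$, and project $Z_k\times[0,k+2]$ onto
$\partial U_k$. By Theorem~\ref{thm:hypersurface}(2), there is a finite chain
$f_k$ in $M_k\setminus B$ with
\[
 \partial f_k=q_*\partial x_k,\qquad
 \|f_k\|_1\le\kappa_n\|\partial x_k\|_1.
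\]
Both $f_k$ and $x-x_k$ miss $W_k$. Also $q^{-1}(W_k)=W_k$, and $q$ is the
identity there. Thus the finite cycle $q_*x_k-f_k$ in $M_k$ has local degree
one at the interior points of $W_k$, and it represents $[M_k]$. It follows that
\[
 \|\alpha_k\|\le\|M_k\|\le\|x\|_1+(n+1)\kappa_n\|x-x_k\|_1.
\]
The last term tends to zero, because $x$ is summable and the sets $U_k^-$
exhaust $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
In the Cauchy case, first pass to a subsequence with
$\sum\|\alpha_{k+1}-\alpha_k\|<\infty$. Take the metric \eqref{eq:metric}.
Proposition~\ref{prop:lower} gives $\lipvol{N,g}\ge\lim\|\alpha_k\|$, which
finishes the proof when the limit is infinite.

In the Cauchy case $z$ is summable, by Lemma~\ref{lem:connecting} and
\eqref{eq:collar-chain}. So $z\in\cZ(N,g)$. The cycles $z_m-w_m^+$ converge to
$z$ in norm. By \eqref{eq:partial-class} and Proposition~\ref{prop:known},
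\[
 \|[z]\|=\lim_m\|[z_m-w_m^+]\|=\lim_m\|\alpha_m\|.
\]
Formula \eqref{eq:classes} gives the remaining inequality.
\end{proof}

\section{An irrational null direction}\label{sec:group}

To use Theorem~\ref{thm:realization}, we need a group with many Cauchy
sequences of integral classes.

\begin{theorem}\label{thm:group}
For every $n\ge4$ there are a finitely presented group $\Gamma$, classes
$\mu,\nu\in H_n(\Gamma;\QQ)$, and an irrational number $\theta$ such that
\[
 \|\nu-\theta\mu\|=0<\|\mu\|.
\]
\end{theorem}

The ingredients come from Heuer--L\"oh \cite{HLspectrum,HLtranscendental}: the
Euler extension of $\SL_2(\ZZ[1/2])$, doubling, and products with hyperbolic
manifolds. We double along a free abelian group of rank two, so that two
incommensurable translation numbers are recorded in the same group.

\subsection{The Euler extension}
Put $G_0=\SL_2(\ZZ[1/2])$, and let $E$ be its preimage in the universal cover
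of $\SL_2(\RR)$. This is a central extension of $G_0$ by $\ZZ$. Both groups are
finitely presented, because $G_0$ is an amalgam of two copies of $\SL_2(\ZZ)$
over a subgroup of finite index \cite[II.1.4]{Serre}.

Lift the action on the circle of rays $\RR/\ZZ$ to an action on $\RR$. Its
translation number $\rot:E\to\RR$ is a homogeneous quasimorphism. It takes the
value one on a generator $x_1$ of the kernel of $E\to G_0$.

\begin{lemma}\label{lem:euler}
One has $H_1(E;\QQ)=0$, and $\Hb^2(E)$ is one-dimensional, spanned by
$[\delta\rot]$.
\end{lemma}
\begin{proof}
Elementary matrices generate $G_0$. Lift each of them along its one-parameter
subgroup. These lifts generate $E$, since two of them already generate the
preimage of $\SL_2(\ZZ)$, the braid group on three strands
\cite[\S10]{Milnor}. Conjugation by a lift of $\diag(2,1/2)^{\pm1}$ takes each
of these generators to its fourth power. Hence every homomorphism $E\to\RR$ is
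zero. In particular $\rot$ is not a homomorphism, so $[\delta\rot]\ne0$.

The group $G_0$ is an irreducible lattice in $\SL_2(\RR)\times\SL_2(\QQ_2)$.
By Burger--Monod, $\Hb^2(G_0)\cong H^2_{\mathrm{cb}}(\SL_2(\RR))\cong\RR$
\cite{BurgerMonod}; see also \cite{BucherMonod}. The kernel of $E\to G_0$ is
amenable, so $\Hb^2(E)\cong\Hb^2(G_0)$ \cite{Gromov}.
\end{proof}

Let $x_2\in E$ be a lift of
$\left(\begin{smallmatrix}1/2&-1\\1&0\end{smallmatrix}\right)$, and put
$\theta=\rot(x_2)$. This matrix is elliptic, and $2\cos(2\pi\theta)=1/2$. Since
$1/2$ is not an algebraic integer, $\theta$ is irrational.

\subsection{The double}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $T=\langle x_1,x_2\rangle\cong\ZZ^2$. The amalgam $G=E*_TE$ is finitely
presented. Denote its two inclusions of $E$ by $i$ and $i'$. We work in the bar
complex. For $x\in T$, choose a finite rational two-chain $s_x$ of $E$ with
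$\partial s_x=[x]$. Then $d_x=i_*s_x-i'_*s_x$ is a rational two-cycle of $G$.

The summable chain
\[
 r_x=\sum_{j\ge0}2^{-j-1}[x^{2^j}|x^{2^j}]
\]
lies in $T$ and also has boundary $[x]$. Therefore
\[
 d_x=i_*(s_x-r_x)-i'_*(s_x-r_x),
\]
and $s_x-r_x$ is a summable cycle of $E$. By homogeneity $\delta\rot$ vanishes
on $r_x$, so its value on this cycle is $\rot(x)$.

For $\beta\in\Hb^2(G)$, write $i^*\beta=\lambda[\delta\rot]$ and
$i'^*\beta=\lambda'[\delta\rot]$, using Lemma~\ref{lem:euler}. Then
\begin{equation}\label{eq:pairing}
 \langle\beta,d_x\rangle=(\lambda-\lambda')\rot(x).
\end{equation}
Put $\mu_0=[d_{x_1}]$ and $\nu_0=[d_{x_2}]$. By \eqref{eq:pairing}, every
bounded class vanishes on $\nu_0-\theta\mu_0$. By duality, this class has
seminorm zero. Since $T$ is amenable, the restriction map
$\Hb^2(G)\to\Hb^2(E)\oplus\Hb^2(E)$ is onto \cite[Theorem~1]{BBFIPP}. So some
$\beta$ has $\lambda\ne\lambda'$, and $\|\mu_0\|>0$.

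Let $Q$ be a closed connected oriented hyperbolic manifold of dimension $n-2$.
It has $\|Q\|>0$. For $a\in H_2(G;\RR)$, the product inequalities
\cite{Gromov,HLspectrum} read
\[
 \|a\|\,\|Q\|\le\|a\times[Q]\|\le\tbinom n2\|a\|\,\|Q\|.
\]
Take $\Gamma=G\times\pi_1Q$, $\mu=\mu_0\times[Q]$, and $\nu=\nu_0\times[Q]$.
\end{proof}

\section{Integrality under a lower Ricci bound}\label{sec:ricci}

The classes in Section~\ref{sec:metrics} are limits of integral classes. Under
a lower Ricci bound no passage to the limit occurs: one finite integral chain
determines the Lipschitz simplicial volume.

In this section $(N,g)$ is any complete connected oriented manifold of
dimension $n\ge2$, with universal cover $\widetilde N$ and fundamental group
$\Gamma$. Let
\[
 I_\Gamma=\coprod_H\Gamma/H,
\]
where $H$ runs over the finitely generated amenable subgroups of $\Gamma$. This
is a countable $\Gamma$-set. Let $\mathcal B_\Gamma$ be the set of alternating
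$\Gamma$-invariant cocycles $\beta:I_\Gamma^{n+1}\to[-1,1]$.

\begin{theorem}[Integrality]\label{thm:integrality}
Suppose that $\Ric_g$ is bounded below and $\lipvol{N,g}<\infty$. Then there is
a finite chain $c\in\ZZ[I_\Gamma^{n+1}]$ with
\[
 \lipvol{N,g}=\sup_{\beta\in\mathcal B_\Gamma}\beta(c).
\]
\end{theorem}

The proof maps $N$ to the nerve of an amenable cover, in the manner of Gromov's
vanishing and isolation theorems \cite{Gromov}.

The stabilizers of $I_\Gamma$ are amenable. Hence, for any equivariant map
$v:\widetilde N\to I_\Gamma$, evaluation on the vertices of lifted simplices
induces an isometric isomorphism from the cohomology of the bounded alternating
invariant cochains on $I_\Gamma$ to $\Hb^\bullet(N)$
\cite[Chapters~4 and~5]{Frigerio}. Proposition~\ref{prop:known} then gives
\begin{equation}\label{eq:amenable-duality}
 \|[z]\|=\sup_{\beta\in\mathcal B_\Gamma}\langle v^*\beta,z\rangle
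 \qquad(z\in\cZ(N,g)).
\end{equation}

\subsection{The nerve of a Margulis cover}
Rescale so that $\Ric_g\ge-(n-1)$. The generalized Margulis lemma
\cite{KapovitchWilking,BGT} gives $\varepsilon>0$ such that, for every
$\tilde p\in\widetilde N$, the subgroup
\[
 H(\tilde p)=\langle\gamma\in\Gamma:
 d(\tilde p,\gamma\tilde p)<\varepsilon\rangle
\]
is virtually nilpotent. It is finitely generated because the action is proper.

Put $\rho=\varepsilon/4$. Let $\{p_i\}$ be a maximal $\rho/4$-separated subset
of $N$, let $O_i$ be the open $\rho$-ball about $p_i$, and let $P$ be the nerve
of this cover. By Bishop--Gromov, each $O_i$ meets a uniformly bounded number
of the others. So $P$ has finite dimension, and there is a subordinate smooth
partition of unity with uniformly bounded differentials. It defines a Lipschitz
map $f:N\to P$, where the simplices of $P$ are standard Euclidean simplices.

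Fix lifts $\tilde p_i$, and set
$\iota(\gamma\tilde p_i)=\gamma H(\tilde p_i)\in I_\Gamma$. The map $\iota$ is
equivariant. It takes the same value on any two lifts of $p_i$ at distance less
than $\varepsilon$.

\begin{lemma}[Descent to the nerve]\label{lem:descent}
Let $(i_0,\ldots,i_q)$ be an ordered simplex of $P$. Choose lifts of
$p_{i_0},\ldots,p_{i_q}$ at distance less than $\rho$ from a common point. The
$\Gamma$-orbit of their image under $\iota$ in $I_\Gamma^{q+1}$ does not depend
on this choice.
\end{lemma}
\begin{proof}
Given two choices, translate one of them so that the lifts of $p_{i_0}$ agree.
Corresponding lifts of every other $p_{i_j}$ are then at distance less than
$4\rho=\varepsilon$.
\end{proof}

Thus every $\beta\in\mathcal B_\Gamma$ defines a simplicial $n$-cocycle
$b_\beta$ on $P$, bounded by one. In barycentric coordinates, its Whitney form
\cite{Whitney} is
\[
 \omega_\beta=n!\sum_{i_0<\cdots<i_n}b_\beta(i_0,\ldots,i_n)
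 \sum_{j=0}^n(-1)^jx_{i_j}\,
 dx_{i_0}\wedge\cdots\wedge\widehat{dx_{i_j}}\wedge\cdots\wedge dx_{i_n}.
\]
This form is uniformly bounded, is closed on each simplex of $P$, and
integrates to $b_\beta$ on $n$-simplices. It vanishes on the boundary of every
finite Lipschitz chain in $P$. Indeed, it is a polynomial form in the ambient
coordinates, and the pullback of its differential by a Lipschitz map into $P$
is zero almost everywhere.

For each $\tilde x\in\widetilde N$ choose, equivariantly, a lift of some $p_i$
within distance $\rho/4$ of $\tilde x$. Write $i(x)$ for its index and
$v(\tilde x)$ for its image under $\iota$.

\begin{lemma}\label{lem:integration}
If $z\in\cZ(N,g)$, then $N$ has finite volume, and
\[
 \langle v^*\beta,z\rangle=\int_Nf^*\omega_\beta
 \qquad(\beta\in\mathcal B_\Gamma).
\]
\end{lemma}
\begin{proof}
For a compactly supported smooth $n$-form $\eta$ one has
$\int_z\eta=\int_N\eta$. Moreover, every simplex $\sigma$ of $z$ satisfies
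$|\int_\sigma\eta|\le\Lip_g(z)^n\vol(\Delta^n)\|\eta\|_\infty$. Applied to
cutoffs of the volume form, this shows that the volume is finite. By dominated
convergence the identity extends to all bounded smooth $n$-forms, as in
\cite[Proposition~4.4]{LoehSauer}. In particular
$\int_{f_*z}\omega_\beta=\int_Nf^*\omega_\beta$.

After a fixed number of subdivisions, which do not change the pairing, all
lifted simplices of $z$ have diameter at most $\rho/2$. A lifted simplex then
lies within distance $3\rho/4$ of each of the lifts chosen for its vertices. If
$\sigma$ has vertices $x_0,\ldots,x_n$, it follows that
\[
 v^*\beta(\sigma)=b_\beta(i(x_0),\ldots,i(x_n))=\int_{\bar\sigma}\omega_\beta,
\]
where $\bar\sigma$ is the affine simplex in $P$ with vertices $i(x_j)$. Since
$\sigma$ lies in every $O_{i(x_j)}$, the straight-line homotopy from $f\sigma$
to $\bar\sigma$ stays in $P$. These homotopies are uniformly Lipschitz and
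compatible with faces. Hence $f_*z-\bar z$ bounds a summable, uniformly
Lipschitz chain. All the sums of integrals converge absolutely, and
$\int_{f_*z}\omega_\beta=\int_{\bar z}\omega_\beta
=\langle v^*\beta,z\rangle$.
\end{proof}

\subsection{A finite integral cycle}
We use the deformation theorem of Federer--Fleming \cite{FedererFleming} in its
simplicial form; see \cite[\S10.3]{Epstein}. It provides a constant $C$,
depending only on $\dim P$, with the following property. Every finite integral
Lipschitz cycle in $P$ of positive degree and mass $m$ differs from an integral
simplicial cycle of mass at most $Cm$ by the boundary of an integral Lipschitz
chain of mass at most $Cm$. If $m$ is below a fixed threshold, the simplicial
cycle is zero.

\begin{lemma}\label{lem:finite-cycle}
If $N$ has finite volume, there is a finite integral simplicial cycle $c_P$ in
$P$ with $\int_Nf^*\omega_\beta=b_\beta(c_P)$ for all
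$\beta\in\mathcal B_\Gamma$.
\end{lemma}
\begin{proof}
For compact $N$, take a cycle representing $f_*[N]$. Otherwise choose a smooth
proper function $N\to[0,\infty)$ with bounded gradient. The coarea formula and
Sard's theorem give an exhaustion by compact smooth domains $\Omega_j$ with
disjoint boundaries and $\vol(\partial\Omega_j)\to0$. Triangulate $N$ so that
they are subcomplexes, and regard them as integral chains.

For large $j$, the deformation theorem gives integral Lipschitz chains $F_j$,
with mass tending to zero, such that $\partial F_j=f_*\partial\Omega_j$. The
cycles $a_j=f_*\Omega_j-F_j$ satisfy
\[
 \int_{a_j}\omega_\beta\longrightarrow\int_Nf^*\omega_\beta.
\]
For $l>j$ one has $a_l-a_j=f_*(\Omega_l-\Omega_j)-F_l+F_j$. Since the volume is
finite, the mass of this cycle tends to zero as $j\to\infty$, uniformly in $l$.
So it is a boundary for large $j$. The class $[a_j]\in H_n(P;\ZZ)$ is therefore
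eventually constant. Let $c_P$ be a simplicial cycle representing it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrality}]
Use Lemma~\ref{lem:descent} to replace each simplex of $c_P$ by a tuple in
$I_\Gamma^{n+1}$. This gives a finite integral chain $c$ with
$\beta(c)=b_\beta(c_P)$ for every $\beta$. By Lemmas~\ref{lem:integration}
and~\ref{lem:finite-cycle}, one has $\langle v^*\beta,z\rangle=\beta(c)$ for
all $z\in\cZ(N,g)$. Now apply \eqref{eq:amenable-duality} and
\eqref{eq:classes}.
\end{proof}

\section{The spectrum theorems}\label{sec:completion}

It remains to apply the realization theorem to the group of
Section~\ref{sec:group}, and to count the chains of Section~\ref{sec:ricci}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gamma,\mu,\nu,\theta$ from Theorem~\ref{thm:group}. Since $n\ge5$, a
finite two-complex with fundamental group $\Gamma$ embeds in $\RR^n$. Let $W$
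be a smooth regular neighborhood of it. This manifold is parallelizable and is
built from handles of index at most two.

By Proposition~\ref{prop:closures}, we may multiply $\mu$ and $\nu$ by a common
positive integer and assume that both lie in $\cL$. For all integers $a,b$,
\begin{equation}\label{eq:seminorm}
 \|a\mu+b\nu\|=|a+b\theta|\,\|\mu\|.
\end{equation}
Let $r\in[0,\infty]$. Since $\ZZ+\theta\ZZ$ is dense in $\RR$, there are
integers $a_k,b_k$ with $a_k+b_k\theta\to r/\|\mu\|$. Put
$\alpha_k=a_k\mu+b_k\nu\in\cL$. By \eqref{eq:seminorm}, one has
$\|\alpha_k\|\to r$, and the sequence is Cauchy when $r$ is finite.
Theorem~\ref{thm:realization} gives the required metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
By Theorem~\ref{thm:integrality}, each finite value is determined by a group
$\Gamma$ and a finite integral chain on $I_\Gamma$. There are countably many
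finitely presented groups up to isomorphism, and each has countably many such
chains.
\end{proof}

We finish by locating the obstruction in low dimensions. For amenable boundary
groups, compare the computation of L\"oh--Sauer for Hilbert modular varieties
\cite{LoehSauerHilbert}.

\begin{corollary}[Independence of the metric]\label{cor:low}
Let $N$ be the interior of a compact connected oriented smooth $n$-manifold
$W$. If the restriction $\Hb^n(W)\to\Hb^n(\partial W)$ is zero, then
\[
 \lipvol{N,g}\in\{\|N\|,\infty\}
\]
for every Riemannian metric $g$. For $n=2,3$ this conclusion holds for all $W$,
so tame manifolds have countably many Lipschitz simplicial volumes in these
dimensions.
\end{corollary}
\begin{proof}
Write $N=W\cup(\partial W\times[0,\infty))$, and suppose that
$z\in\cZ(N,g)$. Let $z'$ be any summable locally finite fundamental cycle. Then
$z-z'=\partial b$ for a locally finite chain $b$. Let $b_0$ be the finite sum of
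the terms of $b$ that meet $W$. The cycle
\[
 z-z'-\partial b_0=\partial(b-b_0)
\]
is summable and is supported in $\partial W\times(0,\infty)$. By hypothesis,
every class in $\Hb^n(N)$ vanishes on it. Proposition~\ref{prop:known} and
\eqref{eq:classes} give $\lipvol{N,g}\le\|[z]\|=\|[z']\|\le\|z'\|_1$. Hence
$\lipvol{N,g}=\|N\|$.

If $\|N\|$ is finite, then $\partial W$ has simplicial volume zero
\cite{Gromov,Loeh}. For $n=2,3$ its components are then circles, spheres, or
tori, and $\Hb^n(\partial W)=0$. Countability follows from the theorem of
Heuer--L\"oh for $\|N\|$ \cite{HLopen}.
\end{proof}

In particular, a four-dimensional version of Theorem~\ref{thm:main} would yield
a closed three-manifold with nonzero fourth bounded cohomology.

\end{document}
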